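\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\KB}{K\langle\mathcal{B}_\Gamma\rangle}
\newcommand{\Zq}{\mathcal{Z}_q}
\newcommand{\zq}{\zeta_q}
\newcommand{\bst}{\ast_b}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
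\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\arr}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\ }

\title{Balanced multiple $\operatorname{q}$-polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Burmester constructed a spanning set of the algebra of multiple q-zeta values which obeys a weight-homogeneous quasi-shuffle product and is invariant under a simple involution. We prove that such a spanning set exists for nested q-series with arbitrary poles and arbitrary characters, over any field of characteristic zero. These balanced multiple q-polylogarithms satisfy a homogeneous derivative formula, and they contain the Laurent coefficients of Kronecker's function. No solution of the double shuffle equations enters the proof. Instead, we attach to roots of unity explicit Adams operators on functions on partitions, and we pass from finite fields to characteristic zero. For multiple q-zeta values, the operator attached to $-1$ gives a finite formula for a balanced model which involves no choices.
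\end{abstract}

\maketitle

\section{Introduction}

\noindent
The two product formulas for multiple zeta values are special cases of two product formulas for multiple polylogarithms, which hold for arbitrary arguments. In \cite{bu}, Burmester combined the two formulas for multiple zeta values into a single weight-homogeneous formula for q-series. The purpose of this article is to do the same for all arguments.

\topic{Multiple polylogarithms.}
For integers $k_i\geq1$ and complex numbers $c_i$ for which it converges, consider the series
\[\operatorname{Li}_{k_1,\ldots,k_d}(c_1,\ldots,c_d)=\sum_{u_1>\dots>u_d>0}\frac{c_1^{u_1}\cdots c_d^{u_d}}{u_1^{k_1}\cdots u_d^{k_d}}.\]
The stuffle product interleaves the pairs $(k_i,c_i)$, and multiplies the arguments when two pairs merge. The shuffle product interleaves the singularities of an iterated integral, which are the inverses of the partial products $c_1\cdots c_i$. So the arguments enter in two ways, as characters and as poles. For roots of unity, the resulting double shuffle equations were studied by Racinet (\cite{ra}).

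\topic{Multiple q-polylogarithms.}
A nested q-series can carry characters and poles at the same time. Let $K$ be a field of characteristic zero and let $\Gamma$ be any subgroup of $K^\times$. We call the elements of $\Gamma$ \emph{colors}.

\begin{defi*}
The \emph{algebra of multiple q-polylogarithms} $\Zq(\Gamma)\subset K\llbracket q\rrbracket$ is the $K$-span of $1$ and the series
\begin{equation}\label{generic}
\sum_{u_1>\dots>u_l>0}c_1^{u_1}R_1(q^{u_1})\cdots c_l^{u_l}R_l(q^{u_l}),
\end{equation}
where $c_i\in\Gamma$, the $R_i\in K(t)$ have all their poles on $\mathbb{P}^1$ in $\Gamma$, and $R_1(0)=0$.
\end{defi*}

\noindent
For $K=\QQ$ and $\Gamma=\{1\}$, this is the algebra $\Zq$ of multiple q-zeta values of Bachmann and K\"uhn (\cite{bk}). The main theorem of \cite{bu} says that $\Zq$ is the image of a weight-graded quasi-shuffle algebra under a morphism which is invariant under an involution $\tau$. Its proof rests on the combinatorial multiple Eisenstein series of Bachmann and Burmester (\cite{bb}). These depend on the choice of a rational solution of the extended double shuffle equations, which exists by \cite{ra}, or by \cite{dr} and \cite{fu}.

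The case $\Gamma=\{1\}$ has been developed much further since then. Hirose, Maesaka and Watanabe showed that indices without zeros suffice to span $\Zq$ (\cite{hmw}). An analytic counterpart of the construction is given in \cite{bkm}, and the weight grading of the algebra of multiple Eisenstein series is established in \cite{bka}. The associated formal Lie and Hopf algebras are studied in \cite{bkw} and \cite{bb2}. For roots of unity, double Eisenstein series of higher level and their double shuffle relations appear in \cite{kt} and \cite{yz}. We have not found a balanced model for any $\Gamma\neq\{1\}$ in the literature.

\topic{Balanced multiple q-polylogarithms.}
Consider the alphabet
\[\B_\Gamma=\{b_0\}\cup\{b_{k,x,c}\mid k\geq1,\ x,c\in\Gamma\}.\]
The \emph{balanced quasi-shuffle product} on $\KB$ is the quasi-shuffle product (\cite{h}) given by $\1\bst w=w\bst\1=w$ and
\[au\bst a'v=a(u\bst a'v)+a'(au\bst v)+(a\diamond a')(u\bst v),\qquad a,a'\in\B_\Gamma,\]
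where $b_{k,x,c}\diamond b_{l,x,c'}=b_{k+l,x,cc'}$ and $a\diamond a'=0$ for all other pairs of letters. On the letters $b_{k,1,c}$ this is the stuffle product of multiple polylogarithms. On the letters $b_0$ and $b_{1,x,1}$ it is their shuffle product, up to words containing a letter with $k\geq2$.

Let $\KB^0$ be the subalgebra spanned by the words whose first letter is not $b_0$. We write such a word as an array,
\[b_{k_1,x_1,c_1}b_0^{m_1}\cdots b_{k_d,x_d,c_d}b_0^{m_d}=\arr{k_1-1,\,m_1,\,\ldots,\,k_d-1,\,m_d}{x_1,\,y_1,\,\ldots,\,x_d,\,y_d},\qquad y_i=c_1\cdots c_i.\]
So the words are the arrays $w=\arr{e}{\gamma}$ with $e\in\ZZ_{\geq0}^{2d}$ and $\gamma\in\Gamma^{2d}$. The \emph{depth} of $w$ is $d$, its \emph{weight} is $\wt(w)=d+e_1+\dots+e_{2d}$, and its \emph{colors} are the $\gamma_i$. The involution $\tau$ reverses the order of the columns. We also set
\[D\arr{e}{\gamma}=\sum_{\substack{i<j\\ i\text{ odd},\ j\text{ even}}}(e_i+1)(e_j+1)\arr{e_1,\ldots,e_i+1,\ldots,e_j+1,\ldots,e_{2d}}{\gamma}.\]
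For $\Gamma=\{1\}$, the product, the involution and the weight are those of \cite{bu}. Finally, for $n\in\ZZ_{\geq1}^{2d}$ put
\[|n|=\sum_{\substack{i<j\\ i\text{ odd},\ j\text{ even}}}n_in_j,\qquad\text{and let}\qquad g_w(q)=\sum_{n\in\ZZ_{\geq1}^{2d}}q^{|n|}\prod_{i=1}^{2d}\frac{n_i^{e_i}}{e_i!}\,\gamma_i^{n_i}.\]
Our main result is the following.

\begin{thm*}[Theorem \ref{main}]
For every field $K$ of characteristic zero and every subgroup $\Gamma\subset K^\times$, there is a $\tau$-invariant, surjective algebra morphism
\[\zq:(\KB^0,\bst)\to\Zq(\Gamma)\]
with the following properties.
\begin{enumerate}[{\upshape(i)}]
\item The difference $\zq(w)-g_w$ is a linear combination of series $g_{w'}$, where $w'$ has smaller weight and smaller depth than $w$ and involves only colors of $w$.
\item We have $q\frac{d}{dq}\zq(w)=\zq(Dw)$.
\item The values in depth one contain the Laurent coefficients of Kronecker's function at every point of $\Gamma\times\Gamma$.
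\end{enumerate}
\end{thm*}

\noindent
The case $\Gamma=\{1\}$ is the main theorem of \cite{bu}, together with the derivative formula proved there. The colors need not be roots of unity, and they may satisfy arbitrary algebraic relations. By (i), one model for $\Gamma=K^\times$ restricts to a model for every subgroup.

The theorem is deduced from a statement which holds before any summation takes place. The series \eqref{generic} are generating series of functions on partitions, and these functions form an algebra $\PP$ which is filtered by weight.

\begin{thm*}[Theorem \ref{iso}]
There is an algebra isomorphism $\Theta:(\KB^0,\bst)\to\PP$ which splits the weight filtration. It carries $\tau$ to the conjugation of partitions, and $D$ to the multiplication by the size of a partition.
\end{thm*}

\noindent
The main tool is an explicit operator. Suppose that $\Gamma$ is finite, that $N\equiv1$ modulo $|\Gamma|$, and that $\eta$ is a primitive $N$-th root of unity. By comparing certain rational functions attached to $q=\eta$ and to $q=1$, we construct an automorphism $\Psi$ of $\PP$ which commutes with conjugation and acts by $N^k$ on the graded piece of weight $k$ (Theorem \ref{adams}). Its eigenvectors give a balanced model. For multiple q-zeta values one can take $N=2$, and this model then involves no choice at all (Theorem \ref{explicit}). An infinite group of colors admits no such $N$ in general. But the construction works in every characteristic, and over a finite field every color is a root of unity. This is enough, because the existence of $\Theta$ can be expressed by a system of linear equations.

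Several ideas have been taken from elsewhere. The algebra of functions on partitions is a colored version of the one of Bachmann and van Ittersum (\cite{bi}). Obtaining a grading from an automorphism with distinct eigenvalues goes back to Drinfeld's construction of rational associators (\cite{dr}; see also \cite{aps}). Producing regular solutions by cancelling the poles of two singular ones is a theme of Ecalle's work (\cite{ec}). The gauge transformation in Section \ref{sec:poles} is a concrete form of the well-known fact that a quantum torus at a root of unity is an Azumaya algebra.

We do not determine the kernel of $\zq$, and we do not prove that it is homogeneous for the weight. For infinite $\Gamma$, our proof gives existence but no formula.

\topic{Structure of the paper.}
Section \ref{sec:partitions} introduces the algebra $\PP$, and Section \ref{sec:series} describes operators on it by generating series. In Section \ref{sec:poles} we construct the rational functions which define $\Psi$ and prove that their poles cancel. The properties of $\Psi$ are obtained in Section \ref{sec:adams}. In Section \ref{sec:split} we split the weight filtration, first in positive characteristic and then in characteristic zero. The balanced multiple q-polylogarithms are defined in Section \ref{sec:balanced}, and Section \ref{sec:further} contains the explicit model and some complements.

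\section{Quasi-shuffle products and functions on partitions}\label{sec:partitions}

\noindent
We realize the balanced quasi-shuffle algebra as the associated graded of an algebra of functions on partitions. From here on, $K$ may have any characteristic unless we say otherwise.

A partition with distinct parts $u_1>\dots>u_d$ of multiplicities $v_1,\ldots,v_d$ is said to have \emph{depth} $d$. We encode it by
\[n=(v_1,\,u_1-u_2,\,v_2,\,u_2-u_3,\,\ldots,\,v_d,\,u_d)\in\ZZ_{\geq1}^{2d}.\]
Its size is $|n|$, and conjugation reverses $n$. We identify a $K$-valued function $f$ on partitions with the power series
\[\sum f(n)\,t_{u_1}^{v_1}\cdots t_{u_d}^{v_d}\in K\llbracket t_1,t_2,\ldots\rrbracket,\]
and we multiply functions as power series. Let $\tau f$ be the composite of $f$ with conjugation, let $(Df)(n)=|n|f(n)$, and let $\langle f\rangle=\sum f(n)q^{|n|}$. Then $D$ is a derivation commuting with $\tau$, and $f\mapsto\langle f\rangle$ is an algebra morphism with
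\begin{equation}\label{bracket}
\langle\tau f\rangle=\langle f\rangle,\qquad\langle Df\rangle=q\frac{d}{dq}\langle f\rangle.
\end{equation}

\begin{defi}
For a word $w=\arr{e}{\gamma}$ of depth $d$, define functions supported on the partitions of depth $d$ by
\[f_w(n)=\prod_{i=1}^{2d}\binom{n_i-1}{e_i}\gamma_i^{n_i},\qquad h_w(n)=\prod_{i=1}^{2d}\frac{n_i^{e_i}}{e_i!}\,\gamma_i^{n_i}.\]
The second is defined only if the $e_i!$ are invertible in $K$. Let $\PP$ be the span of all $f_w$, and let $\PP_{\leq k}$ be the span of those with $\wt(w)\leq k$.
\end{defi}

\noindent
The $f_w$ are linearly independent, because the rational functions
\[\sum_{n\geq1}\binom{n-1}{e}\gamma^nt^n=\Big(\frac{\gamma t}{1-\gamma t}\Big)^{e+1}\]
are. We extend $w\mapsto f_w$ linearly. Note that $h_w-f_w$ is a combination of functions $f_{w'}$ with the same bottom row and smaller entries in the top row, and that $\langle h_w\rangle=g_w$.

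\begin{prop}\label{graded}
The space $\PP$ is an algebra, stable under $\tau$ and $D$. For words $u,v,w$, we have $\tau f_w=f_{\tau w}$ and
\[f_uf_v\equiv f_{u\bst v}\mod\PP_{\leq\wt(u)+\wt(v)-1},\qquad Df_w\equiv f_{Dw}\mod\PP_{\leq\wt(w)+1}.\]
In characteristic zero, $\langle\PP\rangle=\Zq(\Gamma)$.
\end{prop}

\begin{proof}
Put $\rho_{b_0}(u)=1$ and $\rho_{b_{k,x,c}}(u)=c^u\big(xt_u/(1-xt_u)\big)^k$. Expanding the geometric series shows that for a word $w=a_1\cdots a_l$ we have
\[f_w=\sum_{u_1>\dots>u_l>0}\rho_{a_1}(u_1)\cdots\rho_{a_l}(u_l).\]
Such sums multiply by the quasi-shuffle rule, in which two letters $a,a'$ merge to $\rho_a\rho_{a'}$. If $a=b_{k,x,c}$ and $a'=b_{l,x,c'}$, then $\rho_a\rho_{a'}=\rho_{a\diamond a'}$. If the poles differ, partial fractions express $\rho_a\rho_{a'}$ by letters of weight at most $\max(k,l)$. Merging with $b_0$ lowers the weight by one. This proves the product formula. The formula for $D$ follows from
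\[n\binom{n-1}{e}=(e+1)\binom{n-1}{e+1}+(e+1)\binom{n-1}{e},\]
and the one for $\tau$ is clear.

Setting $t_u=q^u$ gives $\langle\PP\rangle\subset\Zq(\Gamma)$. Conversely, by partial fractions we may assume in \eqref{generic} that each $R_i$ is a power of some $xt/(1-xt)$, with a positive exponent for $i=1$. Sum out the variables $u_i$ with $R_i=1$. The partial sums of a function $u^e\gamma^u$ are combinations of such functions with bases $\gamma$ and $1$. Hence the result is a combination of series $g_w$.
\end{proof}

\noindent
We will keep track of lower order terms by the following order on words.

\begin{defi}
Write $w'\preceq w$ if the array $w'$ arises from $w$ by repeatedly deleting two adjacent columns and by decreasing entries of the top row. Write $w'\prec w$ if at least one deletion takes place. A linear map is \emph{lowering} if it sends each $f_w$ into the span of the $f_{w'}$ with $w'\prec w$.
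\end{defi}

\noindent
There are only finitely many $w'\prec w$. They have smaller weight and depth than $w$, and their colors are colors of $w$. Where the $h_w$ are defined, they can replace the $f_w$ in the definition of a lowering map.

\section{Generating series and operators}\label{sec:series}

\noindent
In Sections \ref{sec:series}--\ref{sec:adams} we assume that
\begin{equation}\label{setting}
\Gamma\text{ is finite},\quad N\geq2,\quad N\equiv1\bmod|\Gamma|,\quad\eta\in K\text{ is a primitive $N$-th root of unity}.
\end{equation}
Then $N$ is invertible in $K$, we have $\gamma^N=\gamma$ for all $\gamma\in\Gamma$, and $\eta^s\notin\Gamma$ for $0<s<N$.

Let $\fE(z_1,\ldots,z_{2d})$ be the function $n\mapsto z_1^{n_1}\cdots z_{2d}^{n_{2d}}$, supported on the partitions of depth $d$. For $d=0$ this is the unit of $\PP$. Let $\OO_d$ be the ring of rational functions in $z_1,\ldots,z_{2d}$ which are regular on $\Gamma^{2d}$. For $w=\arr{e}{\gamma}$ and $\varphi\in\OO_d$, let $\mu_w(\varphi)$ be the coefficient of $\prod\varepsilon_i^{e_i}$ in
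\[\varphi\big(\gamma_1(1+\varepsilon_1),\ldots,\gamma_{2d}(1+\varepsilon_{2d})\big)\prod_i(1+\varepsilon_i)^{-1}.\]
We call the linear combinations of the $\mu_w$ \emph{jets}. They are the functionals on $\OO_d$ which vanish on an ideal of finite codimension supported on $\Gamma^{2d}$. Applying a jet to the value of $\fE$ at each partition, we get $\mu_w(\fE)=f_w$. So $\mu\mapsto\mu(\fE)$ identifies the jets of all depths with $\PP$.

Let $\Sigma_d$ be the set of sequences
\[\sigma:\quad 0=\sigma_0<\sigma_1<\dots<\sigma_{2r+1}=2d+1,\qquad\sigma_i\equiv i\bmod2.\]
We call $\sigma$ \emph{full} if $r=d$, and we write
\[z_\sigma=(z_{\sigma_0},\ldots,z_{\sigma_{2r+1}}),\qquad z_\sigma^\circ=(z_{\sigma_1},\ldots,z_{\sigma_{2r}}).\]
Powers of tuples are taken entrywise.

\begin{defi}
Let $\psi$ be a family of functions $\psi_\sigma\in\OO_d$ indexed by $d\geq0$ and $\sigma\in\Sigma_d$. Define the linear map $A_\psi:\PP\to\PP$ on jets $\mu$ of depth $d$ by
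\[A_\psi\big(\mu(\fE)\big)=\sum_{\sigma\in\Sigma_d}\mu\Big(\psi_\sigma\cdot\fE\big((z_\sigma^\circ)^N\big)\Big).\]
\end{defi}

\noindent
For $\mu=\mu_w$, the functional $\varphi\mapsto\mu_w\big(\psi_\sigma\varphi((z_\sigma^\circ)^N)\big)$ vanishes on the ideal generated by the $(z_i-\gamma_{\sigma_i})^{e_{\sigma_i}+1}$. Hence the term indexed by $\sigma$ is a combination of functions $f_{w'}$ with $w'\preceq w$, and $w'\prec w$ unless $\sigma$ is full. In particular, $A_\psi$ is lowering if $\psi_\sigma=0$ for all full $\sigma$.

Put $\theta_i=z_i\,\partial/\partial z_i$ and $\DD=\sum\theta_i\theta_j$, where the sum is over $1\leq i<j\leq2d$ with $i$ odd and $j$ even. Then $D\fE=\DD\fE$. For $\sigma\in\Sigma_d$ and $1\leq i\leq2r$, set
\[\delta_i=\sum_{\substack{\sigma_i<l\leq2d\\ l\text{ even}}}\theta_l\quad(i\text{ odd}),\qquad\delta_i=\sum_{\substack{1\leq l<\sigma_i\\ l\text{ odd}}}\theta_l\quad(i\text{ even}).\]
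We say that $\psi$ is \emph{closed} if $\delta_i\psi_\sigma=0$ for all $\sigma$ and $i$.

\begin{lem}\label{commutator}
If $\psi$ is closed, then so is $\DD\psi$, and $A_\psi D-N^2DA_\psi=A_{\DD\psi}$.
\end{lem}

\begin{proof}
The first claim holds because the $\theta_i$ commute. If $\varphi$ depends only on $z_\sigma^\circ$, then
\[\DD(\psi_\sigma\varphi)=\DD(\psi_\sigma)\varphi+\psi_\sigma\DD(\varphi)+\sum_{i=1}^{2r}\delta_i(\psi_\sigma)\,\theta_{\sigma_i}(\varphi),\]
and the last sum vanishes. Take $\varphi=\fE((z_\sigma^\circ)^N)$. Since $\sigma_i\equiv i$ modulo $2$, we have $\DD\varphi=N^2D\varphi$. It remains to note that $D\mu(\fE)=(\mu\circ\DD)(\fE)$ and that $\mu\circ\DD$ is a jet.
\end{proof}

\section{Rational generating series and cancellation of poles}\label{sec:poles}

\noindent
We now define the coefficients of the Adams operator. They are given by a recursion which is visibly compatible with $\tau$, but whose terms have poles. To see that the poles cancel, we obtain the same functions from a gauge transformation.

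\begin{defi}
For $\xi\in\{1,\eta,\eta^{-1}\}$ and $z=(z_0,\ldots,z_{2d+1})$, put
\[\ft_\xi(z)=\sum_{n\in\ZZ_{\geq1}^{2d}}\xi^{|n|}\prod_{i\text{ odd}}\Big(\frac{z_i}{z_{2d+1}}\Big)^{n_i}\prod_{i\text{ even}}\Big(\frac{z_i}{z_0}\Big)^{n_i},\]
where the products run over $1\leq i\leq2d$. As $\xi^{|n|}$ is periodic, this is a rational function, whose denominator divides the product of the $z_i^N-z_{2d+1}^N$ for odd $i$ and the $z_i^N-z_0^N$ for even $i$. For $\xi=\eta^{\pm1}$, define rational functions $\ff_\xi(z)$ recursively by
\begin{equation}\label{recursion}
\ft_\xi(z)=\sum_{\sigma\in\Sigma_d}\ff_{\xi,\sigma}(z)\,\ft_1(z_\sigma^N),\qquad\ff_{\xi,\sigma}(z)=N^r\prod_{i=0}^{2r}\ff_{\xi^{(-1)^i}}(z_{\sigma_i},z_{\sigma_i+1},\ldots,z_{\sigma_{i+1}}).
\end{equation}
\end{defi}

\noindent
The term with $r=0$ is $\ff_\xi(z)$, and all other terms involve only shorter sequences. For $d=0$ we have $\ft_\xi=\ff_\xi=1$. The function $\ft_\xi$ does not change if the sequence $z$ is reversed, if all variables of even index are multiplied by a common factor, or if all variables of odd index are. By induction, $\ff_\xi$ has the same three properties.

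\begin{ex}\label{depth one}
For $d=1$ we get
\[\ff_\eta(1,x,y,1)=\frac{\sum_{v,w=1}^N\eta^{vw}x^vy^w-Nx^Ny^N}{(1-x^N)(1-y^N)}.\]
The numerator vanishes at $x=1$ and at $y=1$. For $N=2$, the function equals $-xy/\big((1+x)(1+y)\big)$.
\end{ex}

\begin{defi}
Let $R$ be a commutative $K$-algebra and let $I=I_0\sqcup I_1$ be a finite totally ordered set. A \emph{system} over $R$ is a matrix $M$ with rows and columns indexed by $I$, which is upper triangular for the order of $I$. We denote its diagonal entries by $\gamma_i$ and its blocks with respect to $I_0\sqcup I_1$ by
\[M=\begin{pmatrix}Y&U\\V&X\end{pmatrix}.\]
The \emph{transfer matrix} of $M$ is
\[S(T)=\big(1+UX(T-X)^{-1}V\big)Y.\]
The system is \emph{admissible} if all $\gamma_i$ and all $\gamma_i-\eta^s\gamma_j$ with $0<s<N$ are units in $R$.
\end{defi}

\noindent
The transfer matrix is indexed by $I_0$. It is upper triangular with diagonal entries $\gamma_j$, and $S(\infty)=Y$. Every system over $K$ with diagonal entries in $\Gamma$ is admissible.

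Fix an admissible system and put $\chi_s=\prod_{i\in I}(T-\eta^s\gamma_i)$ for $s\in\ZZ/N\ZZ$. Let $\FF_s$ be the module of proper fractions over $R$ whose denominator is a power of $\chi_s$. The $\chi_s$ are monic and pairwise comaximal. So by partial fractions, both
\[\FF=\bigoplus_s\FF_s\qquad\text{and}\qquad\FF'=\bigoplus_{s\neq0}\FF_s\]
are closed under multiplication. The substitution $\kappa:T\mapsto\eta T$ permutes the $\FF_s$ cyclically. Hence an element of the space of invariants $\FF^\kappa$ is determined by its component in $\FF_0$, and $\FF=\FF'\oplus\FF^\kappa$.

\begin{lem}\label{gauge}
There is a unique upper triangular unipotent matrix $G(T)$, such that $G-1$ has entries in $\FF'$ and
\[H(T)=G(T)\,S(T)\,G(\eta T)^{-1}\]
is invariant under $\kappa$.
\end{lem}

\begin{proof}
Write $H=Y+H'$, where $H'$ must be strictly upper triangular with entries in $\FF^\kappa$. For $j<l$, the entry $(j,l)$ of the equation $GS=H\kappa(G)$ says that
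\[(\gamma_l-\gamma_j\kappa)\,G_{jl}-H'_{jl}\]
equals an element of $\FF$ which is determined by $S$ and by entries closer to the diagonal. The quotient $\FF/\FF^\kappa\cong\FF'$ is the direct sum of the eigenspaces of $\kappa$ for the eigenvalues $\eta^s$, $0<s<N$. So $\gamma_l-\gamma_j\kappa$ is bijective on it, and the equation has exactly one solution $(G_{jl},H'_{jl})\in\FF'\times\FF^\kappa$.
\end{proof}

\noindent
The uniqueness also holds if further admissible poles are allowed. So $G$ depends only on $S$, and its formation commutes with ring morphisms. Since $H$ is invariant, we have
\begin{equation}\label{norm}
H^N=G\,S\,C,\qquad C(T)=S(\eta T)S(\eta^2T)\cdots S(\eta^{N-1}T)\,G(T)^{-1},
\end{equation}
and the entries of $C$ lie in $R\oplus\FF'$. Functions $\varphi\in R\oplus\FF'$ can be evaluated at the matrix $X$. Write
\[G(T)\,U=\sum_\nu\varphi_\nu(T)U_\nu,\qquad N\,VY\,C(T)\,Y^{-N}=\sum_\nu\varphi_\nu(T)V_\nu\]
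with $\varphi_\nu\in R\oplus\FF'$ and constant matrices $U_\nu,V_\nu$, and define
\[\widetilde U=\sum_\nu U_\nu\varphi_\nu(X),\qquad\widetilde V=\sum_\nu\varphi_\nu(X)V_\nu,\qquad\widetilde M=\begin{pmatrix}Y^N&\widetilde U\\\widetilde V&X^N\end{pmatrix}.\]
This is again a system over $R$. The construction $M\mapsto\widetilde M$ commutes with ring morphisms, and with conjugation by upper triangular unipotent matrices which respect the decomposition $I_0\sqcup I_1$.

\begin{lem}\label{realization}
The transfer matrix $\widetilde S$ of $\widetilde M$ satisfies $\widetilde S(T^N)=H(T)^N$.
\end{lem}

\begin{proof}
Both sides are invariant under $\kappa$ and equal to $Y^N$ at infinity, so it suffices to compare their components in $\FF_0$. For $\varphi\in R\oplus\FF'$, the component of $\varphi(T)(T-X)^{-1}$ in $\FF_0$ is $\varphi(X)(T-X)^{-1}$. By \eqref{norm}, the component of $H^N$ is therefore
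\[N^{-1}\,\widetilde UX(T-X)^{-1}\widetilde VY^N.\]
The same holds for $\widetilde S(T^N)$, because $NX^N(T^N-X^N)^{-1}=\sum_s\eta^sX(T-\eta^sX)^{-1}$.
\end{proof}

\noindent
A \emph{path} $\pi$ is an increasing sequence in $I$ which alternates between $I_0$ and $I_1$. Let $M_\pi$ be the product of the entries of $M$ along $\pi$, and let $\gamma_\pi$ be the sequence of the $\gamma_i$ along $\pi$.

\begin{prop}\label{paths}
\begin{enumerate}[{\upshape(i)}]
\item The functions $\ff_{\eta^{\pm1}}$ are polynomials in the $z_i^{\pm1}$ and the $(z_i-\eta^sz_j)^{-1}$ with $0<s<N$. In particular, they are regular on $\Gamma^{2d+2}$.
\item Let $M$ be an admissible system whose blocks $X,Y$ are diagonal. For $j\in I_0$ and $i\in I_1$, we have
\[\widetilde U_{ji}=\sum_{\pi:j\to i}M_\pi\,\ff_\eta(\gamma_\pi),\qquad\widetilde V_{ij}=N\sum_{\pi:i\to j}M_\pi\,\ff_{\eta^{-1}}(\gamma_\pi).\]
\end{enumerate}
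\end{prop}

\begin{proof}
We first prove (ii) when the $\gamma_i$ and the entries of $U,V$ above the diagonal are indeterminates, working in the field of fractions. Fix $j\in I_0$ and let $\mathbf e_j$ denote the standard column vector. For $\xi\in\{1,\eta\}$, consider the row vector and the column vector
\begin{align*}
L(T)&=\lim_{m\to\infty}\gamma_j^{-m}\,\mathbf e_j^t\,S(\xi^{-m}T)\cdots S(\xi^{-2}T)S(\xi^{-1}T),\\
Q(T)&=\lim_{m\to\infty}\gamma_j^{-m}\,S(T)S(\xi T)\cdots S(\xi^{m-1}T)\,\mathbf e_j.
\end{align*}
The limits exist as power series in the $\gamma_l/\gamma_j$ for $l\in I_0\setminus\{j\}$ and the $\gamma_i/T$ for $i\in I_1$. Indeed, inserting $S(T)=Y+\sum_{v\geq1}T^{-v}UX^vVY$ gives
\begin{equation}\label{LQ}
L_l(T)=\sum_{\pi:j\to l}M_\pi\,\ft_\xi(\gamma_\pi,T),\qquad\frac{\gamma_l}{\gamma_j}\,Q_l(\xi T)=\sum_{\pi:l\to j}M_\pi\,\ft_{\xi^{-1}}(T,\gamma_\pi).
\end{equation}
So $L$ and $Q$ are rational, $L_j=Q_j=1$, and
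\begin{equation}\label{eigen}
L(T)S(T)=\gamma_jL(\xi T),\qquad S(T)Q(\xi T)=\gamma_jQ(T).
\end{equation}
Let $L,Q$ be these vectors for $M$ and $\xi=\eta$. Let $\widetilde L,\widetilde Q$ be their specializations for $\widetilde M$ and $\xi=1$. These are eigenvectors of $\widetilde S$ for the simple eigenvalue $\gamma_j^N$.

By \eqref{eigen}, the vector $L'=LG^{-1}$ satisfies $L'(T)H(T)=\gamma_jL'(\eta T)$. Iterating $N$ times gives $L'H^N=\gamma_j^NL'$. In the same way, $H^NGQ=\gamma_j^NGQ$. The $j$-th entries of $L'$ and $GQ$ are $1$, so Lemma \ref{realization} gives
\[L(T)=\widetilde L(T^N)\,G(T),\qquad G(T)\,Q(T)=\widetilde Q(T^N).\]

Let $i\in I_1$. Multiply the first identity by $U\mathbf e_i$. Only indices smaller than $i$ occur, so by \eqref{LQ} we may set $T=\gamma_i$. As $G(\gamma_i)U\mathbf e_i=\widetilde U\mathbf e_i$, we obtain
\begin{equation}\label{nodeU}
\sum_{\pi:j\to i}\widetilde M_\pi\,\ft_1(\gamma_\pi^N)=\sum_{\pi:j\to i}M_\pi\,\ft_\eta(\gamma_\pi).
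\end{equation}
Next, \eqref{eigen} and the second identity give $C(T)\widetilde Q(T^N)=\gamma_j^{N-1}Q(\eta T)$. Multiply this from the left by $N\gamma_j^{-N}\mathbf e_i^tVY$. Only indices larger than $i$ occur, so again we may set $T=\gamma_i$. As $N\mathbf e_i^tVYC(\gamma_i)=\mathbf e_i^t\widetilde VY^N$, we obtain
\begin{equation}\label{nodeV}
\sum_{\pi:i\to j}\widetilde M_\pi\,\ft_1(\gamma_\pi^N)=N\sum_{\pi:i\to j}M_\pi\,\ft_{\eta^{-1}}(\gamma_\pi).
\end{equation}
The equations \eqref{nodeU} and \eqref{nodeV} determine $\widetilde U$ and $\widetilde V$ by induction on the distance from the diagonal. If we insert the formulas claimed in (ii), the left-hand sides become sums over paths $\pi$ together with a subsequence $\sigma$, and the equations reduce to \eqref{recursion}. So (ii) holds in the generic case.

Now take $I=\{0,\ldots,2d+1\}$, split according to parity in either of the two ways. Let $M_{ii}=z_i$ and $M_{i,i+1}=1$, and let all other entries vanish. This system is admissible over the ring described in (i), so $\widetilde M$ has entries in that ring. Its upper right entry is $\ff_\eta(z)$ or $N\ff_{\eta^{-1}}(z)$, which proves (i). The general case of (ii) now follows by specialization.
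\end{proof}

\section{Adams operators}\label{sec:adams}

\noindent
We keep the assumptions \eqref{setting}. By Proposition \ref{paths} (i), the following definition makes sense.

\begin{defi}
The \emph{Adams operator} attached to $\eta$ is $\Psi=A_\psi:\PP\to\PP$, where
\[\psi_\sigma=\ff_{\eta,\sigma}(1,z_1,\ldots,z_{2d},1).\]
\end{defi}

\noindent
For example, in depth one we have $\Psi\fE(x,y)=N\fE(x^N,y^N)+\ff_\eta(1,x,y,1)$.

\begin{thm}\label{adams}
The map $\Psi$ is an algebra automorphism of $\PP$ which commutes with $\tau$. The difference $\Psi f_w-N^{\wt(w)}f_w$ is a combination of functions $f_{w'}$ with $w'\preceq w$ and $w'\neq w$. If $h_w$ is defined, then $\Psi h_w-N^{\wt(w)}h_w$ is a combination of functions $h_{w'}$ with $w'\prec w$.
\end{thm}

\begin{proof}
For the full $\sigma$ we have $\psi_\sigma=N^d$. So up to a lowering map, $\Psi$ sends a function $f$ of depth $d$ to $n\mapsto N^df(Nn)$. This gives the last two claims and shows that $\Psi$ is bijective. Reversal of sequences permutes $\Sigma_d$, and it exchanges the factors with indices $i$ and $2r-i$ in $\ff_{\eta,\sigma}$. Since $\ff_{\eta^{\pm1}}$ is invariant under reversal, $\Psi$ commutes with $\tau$. We prove multiplicativity in three steps.

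\smallskip\noindent\emph{Step 1. Functions attached to systems.}
Call a system \emph{pointed} if $o=\min I$ lies in $I_0$, if $\omega=\max I$ lies in $I_1$, and if row $o$ of $Y$ and column $\omega$ of $X$ vanish off the diagonal. For such a system, define a function on partitions by
\[F_M(n)=\big(UX^{n_1}VY^{n_2}\,UX^{n_3}VY^{n_4}\cdots UX^{n_{2d-1}}VY^{n_{2d}}\,U\big)_{o\omega}.\]
It vanishes in large depth. We claim that if $M$ is defined over $K$, with all $\gamma_i\in\Gamma$ and $\gamma_o=\gamma_\omega=1$, then
\begin{equation}\label{PsiF}
F_M\in\PP\qquad\text{and}\qquad\Psi F_M=F_{\widetilde M}.
\end{equation}

Let $M$ be any admissible pointed system over a ring $R$. The formula for $F_M(n)$, taken for all $n\in\ZZ_{\geq0}^{2d}$, defines an $R$-linear functional $\mu_d:z^n\mapsto F_M(n)$ on $R[z_1,\ldots,z_{2d}]$. It factors through the quotient by $\chi_0(z_1),\ldots,\chi_0(z_{2d})$. Put $z_0=\gamma_o$ and $z_{2d+1}=\gamma_\omega$. Modulo any maximal ideal of the quotient, each $z_i$ is congruent to a diagonal entry of $M$. So the denominators in Proposition \ref{paths} (i) are units there, and we can form
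\[F'_M=\sum_{d\geq0}\sum_{\sigma\in\Sigma_d}\mu_d\Big(\ff_{\eta,\sigma}(z)\,\fE\big((z_\sigma^\circ)^N\big)\Big).\]
In the situation of \eqref{PsiF}, the $\mu_d$ are jets, $F_M=\sum_d\mu_d(\fE)$, and $\Psi F_M=F'_M$.

It is therefore enough to show $F'_M=F_{\widetilde M}$ in general. Both sides commute with ring morphisms. So we may assume that the entries of $M$ are indeterminates, and pass to the field of fractions. Then $X$ and $Y$ can be diagonalized by upper triangular unipotent matrices which are trivial in row $o$ and in column $\omega$. This conjugation changes neither side. For diagonal $X$ and $Y$, we have
\[\mu_d(\varphi)=\sum_\pi M_\pi\,\varphi(\gamma_\pi^\circ),\]
where $\pi$ runs over the paths from $o$ to $\omega$ with $2d$ inner points. Similarly, $F_{\widetilde M}$ is the sum of $\widetilde M_\pi\,\fE((\gamma_\pi^\circ)^N)$ over all paths from $o$ to $\omega$. Expanding each factor of $\widetilde M_\pi$ by Proposition \ref{paths} (ii) gives $F'_M$. This proves \eqref{PsiF}.

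\smallskip\noindent\emph{Step 2. Ordered products.}
Consider pairs $(S,v)$ of the following kind. The matrix $S$ is upper triangular over $K(T)$, its diagonal entries are constants in $\Gamma$, all its poles on $\mathbb P^1$ lie in $\Gamma$, and the first row of $S(\infty)$ is $(1,0,\ldots,0)$. The column vector $v$ has entries in $K$. Let $F(S,v)\in K\llbracket t_1,t_2,\ldots\rrbracket$ be the first entry of
\[\lim_{m\to\infty}S(t_m^{-1})\cdots S(t_2^{-1})S(t_1^{-1})\,v.\]
For a system as in \eqref{PsiF}, expanding the product gives $F_M=F(S,U\mathbf e_\omega)$.

Every $f_w$ is of the form $F_M$, and every pair $(S,v)$ comes from such a system. To see this, let $E$ be the upper triangular nilpotent Jordan block of size $e+1$, and let $J=\gamma(1+E)$. With $r=\mathbf e_1^t(1+E)^{-1}$ and $s=\mathbf e_{e+1}$, we have
\[rJ^ns=\binom{n-1}{e}\gamma^n,\qquad rJ(T-J)^{-1}s=\Big(\frac{\gamma}{T-\gamma}\Big)^{e+1}.\]
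To obtain $f_w$, put one block $J$ for each column of $w$ between $o$ and $\omega$, alternately in $I_1$ and $I_0$, and link consecutive blocks by the products $sr$ (with $r=s=1$ at $o$ and $\omega$). To obtain $(S,v)$, take $Y=S(\infty)$ and decompose the entries of $SY^{-1}-1$ into partial fractions. For each term in position $(j,l)$, insert a block $J$ into $I_1$ directly after $j$, and put a multiple of $r$ in row $j$ of $U$ and $s$ in column $l$ of $V$. Finally, append $\omega$ with $\gamma_\omega=1$ and $U\mathbf e_\omega=v$.

Since $X\mathbf e_\omega=\mathbf e_\omega$, we have $\widetilde U\mathbf e_\omega=G(1)U\mathbf e_\omega$. So for all pairs, \eqref{PsiF} reads
\begin{equation}\label{PsiS}
\Psi F(S,v)=F\big(\widetilde S,G(1)v\big),
\end{equation}
where $G$ and $\widetilde S$ are determined by $S$ through Lemmas \ref{gauge} and \ref{realization}.

\smallskip\noindent\emph{Step 3. Tensor products.}
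If $(S_1,v_1)$ and $(S_2,v_2)$ are pairs, then so is $(S_1\otimes S_2,v_1\otimes v_2)$, for the lexicographic order. We have
\[F(S_1\otimes S_2,v_1\otimes v_2)=F(S_1,v_1)\,F(S_2,v_2).\]
By the uniqueness in Lemma \ref{gauge}, the matrices $G$, $H$ and $\widetilde S$ attached to $S_1\otimes S_2$ are the tensor products of those attached to $S_1$ and $S_2$. Hence \eqref{PsiS} shows that $\Psi$ is multiplicative.
\end{proof}

\noindent
The operator $\Psi$ does not commute with $D$, even up to a factor. The next lemma describes the defect.

\begin{lem}\label{defect}
Put $\Psi_j=A_{\DD^j\psi}$, so that $\Psi_0=\Psi$. Then $\Psi_jD-N^2D\Psi_j=\Psi_{j+1}$ for $j\geq0$, and $\Psi_j$ is lowering for $j\geq1$.
\end{lem}

\begin{proof}
We check that $\psi$ is closed. Each factor of $\psi_\sigma$ involves only indices $\leq\sigma_i$ or only indices $\geq\sigma_i$. Let $i$ be odd. A factor of the first kind involves none of the variables in $\delta_i$. In a factor of the second kind, the variables in $\delta_i$ are exactly those of even index, and the factor is homogeneous of degree zero in them. So $\delta_i\psi_\sigma=0$. The case of even $i$ is symmetric. Now apply Lemma \ref{commutator}, and note that $\psi_\sigma$ is constant for the full $\sigma$.
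\end{proof}

\noindent
Finally, we consider the series in depth one
\[\fK(x,y)=\fE(x,y)-\fE(x^{-1},y^{-1})+\fk(x,y),\qquad\fk(x,y)=1+\frac{x}{1-x}+\frac{y}{1-y}.\]
For a word $w=\arr{e_1,e_2}{x,\,y}$, put $\bar w=\arr{e_1,\,e_2}{x^{-1},\,y^{-1}}$. Let $k_w$ be the coefficient of $\alpha^{e_1}\beta^{e_2}$ in the Laurent expansion of $\fK(x\exp\alpha,y\exp\beta)$, so that
\begin{equation}\label{kw}
k_w=h_w+(-1)^{\wt(w)}h_{\bar w}+\text{constant}.
\end{equation}
In characteristic $p$ we define $k_w$ for $\wt(w)\leq p-2$, by truncating the exponential series after degree $p-1$. Let $\PP^-$ be the span of $1$ and of the elements $\mu\big(\fE(x,y)-\fE(x^{-1},y^{-1})\big)$, where $\mu$ is a jet of depth one. It contains the $k_w$.

\begin{lem}\label{kronecker}
We have $\Psi k_w=N^{\wt(w)}k_w$. The space $\PP^-$ is stable under $\Psi$ and $\Psi^{-1}$, and $\Psi_j$ vanishes on it for $j\geq1$.
\end{lem}

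\begin{proof}
For a periodic function $a$, the rational functions $\sum_{v\geq1}a(v)x^{-v}$ and $-\sum_{v\geq0}a(-v)x^v$ are equal. Applying this in both variables gives
\[\ft_\xi(1,x^{-1},y^{-1},1)=\ft_\xi(1,x,y,1)+\fk(x,y),\]
and therefore
\begin{equation}\label{odd}
\ff_\eta(1,x,y,1)-\ff_\eta(1,x^{-1},y^{-1},1)=N\fk(x^N,y^N)-\fk(x,y).
\end{equation}
So $\Psi\fK(x,y)=N\fK(x^N,y^N)$, and the first claim follows by comparing coefficients. In characteristic $p$, the identity $(\exp\alpha)^N=\exp(N\alpha)$ holds modulo $\alpha^p$. This suffices, since $\fk$ has only simple poles and $e_1,e_2\leq p-3$.

The map $\Psi$ preserves the finite-dimensional spaces $\PP^-\cap\PP_{\leq k}$, and hence so does its inverse. The operator $\DD=\theta_1\theta_2$ commutes with the inversion of $(x,y)$ and annihilates the right-hand side of \eqref{odd}. This gives the last claim.
\end{proof}

\section{Splitting the weight filtration}\label{sec:split}

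\noindent
A grading can be described by the derivation which multiplies a homogeneous element by its weight. The advantage is that the conditions on this derivation are linear.

\begin{defi}\label{weight operator}
A \emph{weight operator} is a linear map $W:\PP\to\PP$ with the following properties.
\begin{enumerate}[(W1)]
\item The difference $Wh_w-\wt(w)h_w$ lies in the span of the $h_{w'}$ with $w'\prec w$.
\item We have $W(h_uh_v)=W(h_u)h_v+h_uW(h_v)$.
\item We have $W\tau h_w=\tau Wh_w$ and $(WD-DW)h_w=2Dh_w$.
\item We have $Wk_w=\wt(w)k_w$ for all words of depth one.
\end{enumerate}
A weight operator \emph{up to weight $m$} is an endomorphism of $\PP_{\leq m}$ which satisfies all those conditions in which only elements of $\PP_{\leq m}$ occur.
\end{defi}

\begin{prop}\label{char p}
Let $K$ be algebraically closed of characteristic $p$, let $\Gamma$ be finite, and let $m\leq p-2$. Then there is a weight operator up to weight $m$.
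\end{prop}

\begin{proof}
The order of $\Gamma$ is prime to $p$. So we can choose $N\geq2$ which is congruent to $1$ modulo $|\Gamma|$ and is a primitive root modulo $p$. Then \eqref{setting} holds for some $\eta\in K$. We first correct $\Psi$ so that it becomes compatible with $D$.

Let $\PP^{(m)}$ be the span of the $f_w$ of depth at most $m$, with no bound on the weight. It is stable under $\tau$, $D$ and all $\Psi_j$. We call an endomorphism of $\PP^{(m)}$ a \emph{morphism}, respectively a \emph{derivation}, if it commutes with $\tau$ and is multiplicative, respectively satisfies the Leibniz rule, on all products of two functions whose depths add up to at most $m$.

Let $\LL$ be the algebra without unit generated by the endomorphisms $L_j=\Psi_j\Psi^{-1}$, $j\geq1$, of $\PP^{(m)}$. By Theorem \ref{adams} and Lemmas \ref{defect} and \ref{kronecker}, its elements are lowering and vanish on $\PP^-$. Lemma \ref{defect} also gives
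\[\Psi D\Psi^{-1}=N^2D+L_1,\qquad N^2[L_j,D]=L_{j+1}-L_jL_1.\]
Hence $\LL$ is stable under $\ad D$.

Suppose that $B\in1+\LL$ is a morphism such that
\[N^{-2}(B\Psi)D(B\Psi)^{-1}=D+L,\]
where $L\in\LL$ lowers the depth by at least $i$. For $i=1$ we can take $B=1$. The map $L$ is a derivation. Since $D$ is multiplication by a function with values in $\mathbb F_p$, we have $D^p=D$. As $N^{-2}\in\mathbb F_p$, we also have $(D+L)^p=D+L$. Modulo maps which lower the depth by more than $i$, this gives
\[L\equiv\sum_{a=0}^{p-1}D^aLD^{p-1-a}=(\ad D)^{p-1}L.\]
Put $L'=(\ad D)^{p-2}L$. This is a derivation in $\LL$ which lowers the depth by at least $i$. Since $m<p$, the sum $\exp(L')=\sum_{j\leq m}L'^j/j!$ is a morphism in $1+\LL$, and
\[\exp(L')(D+L)\exp(-L')\equiv D+L-[D,L']\equiv D.\]
The left-hand side lies in $D+\LL$. So replacing $B$ by $\exp(L')B$ increases $i$. After finitely many steps we obtain a morphism $\Psi'=B\Psi$ with $\Psi'D=N^2D\Psi'$.

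The map $\Psi'$ differs from $\Psi$ by a lowering map, and the two agree on $\PP^-$. Restrict it to $\PP_{\leq m}\subset\PP^{(m)}$. There it acts on the graded piece of weight $k$ by $N^k$, and $1,N,\ldots,N^m$ are distinct in $K$. Hence $\Psi'$ is diagonalizable on $\PP_{\leq m}$, and its eigenspace for $N^k$ lies in $\PP_{\leq k}$. Let $W$ be multiplication by $k$ on this eigenspace. Then $W$ is a polynomial in $\Psi'$, so (W1) follows from Theorem \ref{adams}. Conditions (W2) and (W3) hold because $\Psi'$ is a morphism with $\Psi'D=N^2D\Psi'$, and (W4) holds by Lemma \ref{kronecker}.
\end{proof}

\begin{prop}\label{char 0}
Let $K$ have characteristic zero and let $\Gamma\subset K^\times$ be any subgroup. Then there is a weight operator on $\PP$.
\end{prop}

\begin{proof}
Write
\[Wh_w=\wt(w)h_w+\sum_{w'\prec w}W_{w,w'}h_{w'}\]
with unknowns $W_{w,w'}$. Expanding (W2)--(W4) in the basis $(h_w)$ gives a system of inhomogeneous linear equations over $K$, each in finitely many unknowns. Suppose that it has no solution. Then a finite linear combination of the equations reads $0=1$.

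This combination comes from finitely many instances of (W2)--(W4). Let $m$ bound the weights of all words occurring in them. Let $\Delta$ be the finite set of their colors, together with $1$. Let $R\subset K$ be the subring generated by
\begin{itemize}
\item the elements of $\Delta$, their inverses, and the inverses of their nonzero differences,
\item the number $1/(m+1)!$,
\item the coefficients in the expansions of the finitely many products $h_uh_v$ which occur,
\item the multipliers in the linear combination.
\end{itemize}
The constants in \eqref{kw} which occur also lie in $R$. Since $R$ is a finitely generated ring, its quotient by a maximal ideal is a finite field $\mathbb F$. The characteristic of $\mathbb F$ is at least $m+2$.

Distinct elements of $\Delta$ remain distinct in $\mathbb F$, so distinct words remain distinct. The functions $h_w$ which occur take values in $R$, and their expansions reduce to the corresponding expansions over $\mathbb F$. Thus our finitely many equations reduce to equations which must hold for any weight operator up to weight $m$ for the field $\overline{\mathbb F}$ and the group $\mathbb F^\times$. The reduced equations still imply $0=1$. This contradicts Proposition \ref{char p}.
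\end{proof}

\begin{thm}\label{iso}
Let $K$ have characteristic zero and let $\Gamma\subset K^\times$ be any subgroup. There is an algebra isomorphism
\[\Theta:(\KB^0,\bst)\to\PP\]
with $\Theta\tau=\tau\Theta$ and $\Theta D=D\Theta$, such that $\Theta(w)-h_w$ lies in the span of the $h_{w'}$ with $w'\prec w$. For words of depth one, we have
\[\Theta(w)+(-1)^{\wt(w)}\Theta(\bar w)=k_w.\]
\end{thm}

\begin{proof}
Let $W$ be a weight operator. It acts on $\PP_{\leq k}/\PP_{\leq k-1}$ by $k$, so its eigenspace for $k$ maps isomorphically onto this quotient. For a word $w$ of weight $k$, let
\[\Theta(w)=\prod_{j=0}^{k-1}\frac{W-j}{k-j}\;h_w\]
be the eigenvector with the same class as $h_w$. By (W1) it has the stated form, and so $\Theta$ is bijective. By (W2), both $\Theta(u)\Theta(v)$ and $\Theta(u\bst v)$ are eigenvectors for $\wt(u)+\wt(v)$. They have the same class by Proposition \ref{graded}, so they are equal. The remaining identities follow in the same way from (W3), (W4), Proposition \ref{graded} and \eqref{kw}.
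\end{proof}

\section{Balanced multiple $\operatorname{q}$-polylogarithms}\label{sec:balanced}

\noindent
It remains to sum over partitions. Let $K$ have characteristic zero, let $\Gamma\subset K^\times$ be any subgroup, and fix an isomorphism $\Theta$ as in Theorem \ref{iso}.

\begin{defi}
The \emph{balanced multiple q-polylogarithms} are the series
\[\zq(w)=\langle\Theta(w)\rangle\in\Zq(\Gamma),\qquad w\in\KB^0.\]
\end{defi}

\noindent
The series $\langle\fK\rangle$ is Kronecker's function (see \cite{za}),
\[\Phi(x,y)=\frac{1-xy}{(1-x)(1-y)}+\sum_{u,v\geq1}\big(x^vy^u-x^{-v}y^{-u}\big)q^{uv}.\]

\begin{thm}\label{main}
The map $\zq:(\KB^0,\bst)\to\Zq(\Gamma)$ is a $\tau$-invariant, surjective algebra morphism. It has the following properties.
\begin{enumerate}[{\upshape(i)}]
\item The difference $\zq(w)-g_w$ lies in the span of the $g_{w'}$ with $w'\prec w$.
\item We have $q\frac{d}{dq}\zq(w)=\zq(Dw)$.
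\item For $x,y\in\Gamma$, $k\geq1$ and $m\geq0$, the coefficient of $\alpha^{k-1}\beta^m$ in $\Phi(x\exp\alpha,y\exp\beta)$ is
\[\zq(b_{k,x,y}b_0^m)+(-1)^{k+m}\zq(b_{k,x^{-1},y^{-1}}b_0^m).\]
\end{enumerate}
\end{thm}

\begin{proof}
Combine Theorem \ref{iso} with \eqref{bracket} and the last statement of Proposition \ref{graded}.
\end{proof}

\begin{ex}
1. For even $k$, part (iii) with $x=y=1$ gives the Eisenstein series
\[\zq(b_{k,1,1})=-\frac{B_k}{2\,k!}+\frac{1}{(k-1)!}\sum_{u,v\geq1}v^{k-1}q^{uv}.\]
When $x$ and $y$ are roots of unity, one obtains Eisenstein series of higher level.

\smallskip\noindent
2. For $x\neq x'$, the product of two letters is a shuffle,
\[\zq(b_{1,x,c})\,\zq(b_{1,x',c'})=\zq(b_{1,x,c}b_{1,x',c'})+\zq(b_{1,x',c'}b_{1,x,c}).\]
The $\tau$-invariance exchanges poles and characters. For instance,
\[\zq(b_{1,x,c})=\zq(b_{1,c,x}),\qquad\zq(b_{1,x,c}b_{1,x',c'})=\zq(b_{1,cc',x'}b_{1,c,x/x'}).\]

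\smallskip\noindent
3. If $w$ does not contain $b_0$, then neither does any $w'\prec w$. So by (i), the values on such words span the same space as the series \eqref{generic} in which all $R_i$ vanish at $0$. They are colored counterparts of the combinatorial multiple Eisenstein series.
\end{ex}

\section{Further properties of the balanced multiple $\operatorname{q}$-polylogarithms}\label{sec:further}

\noindent
If the colors are roots of unity and the derivative formula is not required, then the passage through finite fields can be avoided, and one obtains a finite formula.

\begin{thm}\label{explicit}
Assume that $K$ has characteristic zero and that \eqref{setting} holds. For a word $w$ of weight $k$, put
\[\zq^{\eta}(w)=\Big\langle\prod_{j=0}^{k-1}\frac{\Psi-N^j}{N^k-N^j}\;h_w\Big\rangle.\]
Then $\zq^\eta:(\KB^0,\bst)\to\Zq(\Gamma)$ is a $\tau$-invariant, surjective algebra morphism, and it satisfies {\upshape(i)} and {\upshape(iii)} of Theorem \ref{main}.
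\end{thm}

\begin{proof}
The numbers $N^k$ are distinct. By Theorem \ref{adams}, the expression in brackets is therefore the unique eigenvector of $\Psi$ for $N^k$ which has the same class as $h_w$. Now argue as in the proof of Theorem \ref{iso}, using Theorem \ref{adams} and Lemma \ref{kronecker} in place of (W1)--(W4).
\end{proof}

\begin{ex}
Take $K=\QQ$, $\Gamma=\{1\}$ and $\eta=-1$, and write $b_k=b_{k,1,1}$. Then Theorem \ref{explicit} is the main theorem of \cite{bu}, with a morphism which is completely determined by the recursion \eqref{recursion}. By Example \ref{depth one}, we have
\[\Psi\fE(x,y)=2\,\fE(x^2,y^2)-\frac{xy}{(1+x)(1+y)},\]
and one finds
\[\zq^{-1}(b_1)=g_{b_1}-\tfrac14,\qquad\zq^{-1}(b_2)=g_{b_2}-\tfrac1{24},\qquad\zq^{-1}(b_2b_0)=g_{b_2b_0}-\tfrac1{112}.\]
Here the superscript is the value of $\eta$. The product formula then gives
\[\zq^{-1}(b_1b_1)=g_{b_1b_1}-\tfrac34\,g_{b_1}+\tfrac5{96}.\]
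These series are not the ones of \cite{bu}. Since $Db_1=b_2b_0$, the constant $\frac1{112}$ shows that they do not satisfy the derivative formula. This is why the correction in Proposition \ref{char p} is needed.
\end{ex}

\noindent
Theorem \ref{iso} also compares the formal relations in the two settings.

\begin{cor}\label{formal}
In characteristic zero, $\Theta$ induces an isomorphism
\[(\KB^0,\bst)\big/(w-\tau w)\;\cong\;\PP\big/(f-\tau f).\]
In particular, the algebra on the right is graded by weight, although the product of $\PP$ is not homogeneous in the basis $(f_w)$.
\end{cor}

\begin{proof}
The isomorphism $\Theta$ commutes with $\tau$, so it matches the two ideals. The ideal on the left is homogeneous.
\end{proof}

\begin{rem}
The assumption on the characteristic in Theorem \ref{main} cannot be dropped. In characteristic $p$, the $p$-th power of a word $a_1\cdots a_l$ for $\bst$ is $a_1^{\diamond p}\cdots a_l^{\diamond p}$, because the cyclic group of order $p$ permutes all other terms freely. So every word containing $b_0$ is nilpotent, and it lies in the kernel of any algebra morphism to $K\llbracket q\rrbracket$. This is incompatible with (i) for $w=b_{1,1,1}b_0$.
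\end{rem}

\begin{rem}
For general $\Gamma$, the product formula and the $\tau$-invariance do not give all relations. Suppose that $\Gamma$ contains the fourth roots of unity. Let $f\in\PP_{\leq1}$ be the function of depth one which is the indicator function of $\{2\mid n_1,\ 2\mid n_2\}$ minus that of $\{4\mid n_1\}$. Then $\langle f\rangle=0$. By Corollary \ref{formal}, the elements of the ideal $(f'-\tau f')$ which lie in $\PP_{\leq1}$ change sign under $\tau$. But $f(2,2)=1$, so $f$ is not in this ideal.
\end{rem}

\topic{Outlook.}
Two questions remain open here. The first is whether $\Theta$ can be chosen so that the kernel of $\zq$ is homogeneous, which would make $\Zq(\Gamma)$ graded by weight for every group of colors. Our method does not decide this, because we do not know that the Adams operators preserve relations among q-series in positive characteristic. The second is to find a formula for a weight operator when $\Gamma$ is infinite.

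\end{document}
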